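\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{onion}{Onion--Skin Theorem in dimension $d$}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Lattice polytopes and the numbers $2,6,42,1806,\dots$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Onion--Skin Theorem of Haase and Schicho bounds the lattice perimeter of a polygon by its area and its level. We prove its sharp form in every dimension. A lattice polytope of dimension $d\ge3$, normalized volume $V$, lattice surface area $S$ and level $\ell$ satisfies
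\[
m\,\ell\,S\le(m-1)\,V+2m^2\ell^d ,
\]
where $m=6,42,1806,\dots$ for $d=3,4,5,\dots$. Both coefficients on the right are optimal, and we find all cases of equality. The proof needs only rational facet normals, and for $d=2$ it returns the original theorem.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{The story so far}
A convex lattice polygon with an interior lattice point cannot have much more perimeter than area. If it has area $a$ and $b$ lattice points on its boundary, then $b\le a+9/2$, by a theorem of Scott~\cite{Scott}. Haase and Schicho~\cite{HS} did better by counting how often the polygon can be peeled. Their Onion--Skin Theorem says that a polygon of level $\ell\ge1$ satisfies
\begin{equation}\label{eq:HS}
2\ell b\le 2a+9\ell^2 .
\end{equation}
They later carried \eqref{eq:HS} over to rational surfaces~\cite{HS2}. Lubbes~\cite{Lubbes} went on to birationally ruled surfaces and, following a suggestion of Castryck~\cite{Castryck}, brought in the number of vertices. All of this takes place in dimension two.

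In higher dimensions, the closest result we know is due to Balletti, Kasprzyk and Nill~\cite{BKN}. It gives the largest volume of the dual of a lattice polytope whose only interior lattice point is the origin. Dimension three had been settled by Kasprzyk's classification~\cite{Kas}, and simplices by Averkov, Kr\"umpelmann and Nill~\cite{AKN}. For such duals, normalized surface area and volume coincide, so this is the counterpart of the case $\ell=1$, $b=2a$ of \eqref{eq:HS}.

Our aim is the whole inequality, with the best constants, in all dimensions. The precise statement opens Section~\ref{sec:onion}. It contains both \eqref{eq:HS} and the theorem of~\cite{BKN}. Its proof uses neither of them, and no classification.

\subsection{Volume, surface area and level}
Throughout, $P\subset\R^d$ is a $d$-dimensional convex polytope with rational facet normals, and $d\ge2$. Its vertices need not be lattice points. Two polytopes are \emph{equivalent} if they differ by an element of $\mathrm{GL}_d(\Z)$ and an arbitrary translation. In $\R^n$ we write $\Vol=n!\vol$ for the normalized volume, $|x|=x_1+\dots+x_n$ for the coordinate sum, $\Delta=\{x\ge0:|x|\le1\}$ for the standard simplex, and $\bb_K$ for the barycenter of a convex body $K$.

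A facet $F$ of $P$ has a normalized volume $\Vol(F)$ with respect to the lattice parallel to it. Put
\[
V=\Vol(P),\qquad S=\sum_F\Vol(F).
\]
For a lattice polygon, $V=2a$ and $S=b$. We call $\lambda_F=\Vol(F)/V$ the \emph{weight} of $F$. Let $u_F\in\Z^d$ be the primitive inner normal of $F$, and let $y_F$ be the affine function with linear part $u_F$ that vanishes on $F$. Cutting $P$ into pyramids with a common apex gives the identity
\begin{equation}\label{eq:pyr}
\sum_F\lambda_F\,y_F=1 .
\end{equation}

A point $p\in P$ has \emph{depth at least $t$} if
\[
\max_{x\in P}\ip{z}{x-p}\ge t\qquad\text{for all }z\in\Z^d\setminus\{0\}.
\]
The \emph{level} $\ell=\ell(P)$ is the largest $t$ for which such a point exists. This is the reciprocal of the Fine $\mathbb Q$-codegree of~\cite{GH}. Clearly $\ell(sP)=s\,\ell(P)$ for $s>0$. Evaluating \eqref{eq:pyr} at a deepest point shows that
\begin{equation}\label{eq:trivial}
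\ell S\le V .
\end{equation}

Where is the onion? Replace a lattice polytope by the convex hull of its interior lattice points. The maximum of every nonzero integral functional drops by at least one. So if something is left after $k$ peelings, then $\ell\ge k$. The level of~\cite{HS} is also homogeneous, and after a sixfold dilation it counts peelings. Hence it does not exceed ours. We shall prove our inequality with any positive $t\le\ell$ in the role of $\ell$, which covers all these ways of counting skins.

\subsection{The toric translation}
Let $L$ be a big and nef divisor with polytope $P$ on a smooth projective toric variety with canonical divisor $K$. Then $V=L^d$ and $S=-K\cdot L^{d-1}$, and $\ell\ge1$ means that $K+L$ is pseudoeffective. In that case, and for $d\ge3$, our inequality reads
\begin{equation}\label{eq:toric}
L^d\le m\,(K+L)\cdot L^{d-1}+2m^2 .
\end{equation}
No knowledge of toric varieties is needed below.

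\section{Examples}\label{sec:examples}
What should replace the coefficients in \eqref{eq:HS}? Let us try the simplices
\[
\Sigma(a_1,\dots,a_d)=\conv(0,a_1e_1,\dots,a_de_d).
\]
If the $a_j$ are integers, the facets have weights $1/a_1,\dots,1/a_d$ and $1/\operatorname{lcm}(a_1,\dots,a_d)$. So we want unit fractions whose sum is close to one. Define
\[
m_0=1,\qquad s_n=m_{n-1}+1,\qquad m_n=m_{n-1}s_n .
\]
Thus $s_n=2,3,7,43,\dots$ is Sylvester's sequence, whose terms are pairwise coprime, and
\[
m_n=s_1\cdots s_n,\qquad \frac1{s_1}+\dots+\frac1{s_n}=1-\frac1{m_n}.
\]
From now on, $m=m_{d-1}$. For an integer $k\ge2$, consider the simplex
\[
W_k=\Sigma(s_1,\dots,s_{d-1},km)
\]
of Zaks, Perles and Wills~\cite{ZPW}. It has $\one=(1,\dots,1)$ in its interior and width two in the first coordinate, so its level is one. Moreover $V=km^2$ and $S/V=1-1/m+2/(km)$. Therefore
\[
mS=(m-1)V+2m^2\qquad\text{for every }k\ge2 .
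\]
Two small simplices of level one will also matter. The triangle $\Sigma(3,3)$ has $S=V=9$, and beats the family $W_k$ in the plane. The tetrahedron $\Sigma(2,6,6)$ has $S=V=72$, and ties with it in space.

We have to show that nothing does better. Section~\ref{sec:iso} shows that if $V$ is large and $S/V$ is close to one, then much of the weight is concentrated on facets whose normals lie in a proper subspace. Section~\ref{sec:subspace} determines how much concentration level one allows.

\section{An isoperimetric inequality, backwards}\label{sec:iso}
For a linear subspace $U\subseteq\R^d$ put
\[
\sigma(U)=\sum_{u_F\in U}\lambda_F ,\qquad\text{and let}\qquad\sigma_j=\max_{\dim U=j}\sigma(U).
\]
Then $\sigma_0=0$, and $\sigma_j<\sigma_d=S/V$ for $j<d$. Let $\hat\sigma$ be the least concave function on $[0,d]$ with $\hat\sigma(j)\ge\sigma_j$ for all $j$. The \emph{slopes} of $P$ are the numbers
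\[
\mu_j=\hat\sigma(j)-\hat\sigma(j-1),\qquad \mu_1\ge\dots\ge\mu_d>0 .
\]
The sums $\sigma(U)$ are familiar from the slope stability of toric tangent bundles~\cite{HNS}.

\begin{theorem}\label{thm:iso}
Let $n<d$ be the largest index with $\hat\sigma(n)=\sigma_n$, and let $r=d-n$, so that $\mu_{n+1}=\dots=\mu_d$. Then
\[
V\mu_1\cdots\mu_d\le(1+1/r)^r .
\]
\end{theorem}

We start from a known fact; compare~\cite{BB}.

\begin{lemma}\label{lem:orthant}
Let $K\subset\R^n_{\ge0}$ be a convex body, and let $(a_1,\dots,a_n)=(n+1)\bb_K$. Then $\Vol(K)\le a_1\cdots a_n$, with equality only for $K=\Sigma(a_1,\dots,a_n)$.
\end{lemma}

\begin{proof}
Rescale the coordinates so that all $a_j=1$, and write $\Vol(K)=t^n$. Among the convex bodies of this volume in the orthant, the mean of $|x|$ is smallest for $t\Delta$, and only for it. Hence $n/(n+1)\ge tn/(n+1)$.
\end{proof}

\begin{lemma}\label{lem:greedy}
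Let $K\subset\R^n$ be a convex body. Let finitely many affine functions $y_F\ge0$ on $K$ be given, with linear parts $u_F\in\Z^n\setminus\{0\}$ and weights $\lambda_F>0$. Suppose that $\mu_1,\dots,\mu_n>0$ add up to the total weight, and that the $u_F$ in any $j$-dimensional subspace have weight at most $\mu_1+\dots+\mu_j$. Then $\psi=\sum\lambda_Fy_F$ satisfies
\[
\Vol(K)\,\mu_1\cdots\mu_n\le\Big(\frac{n+1}{n}\,\psi(\bb_K)\Big)^n .
\]
In case of equality, there are $y_1,\dots,y_n$ among the $y_F$ whose linear parts form a lattice basis, and in these coordinates $K=\Sigma(a_1,\dots,a_n)$ with $\mu_ja_j=\frac{n+1}n\psi(\bb_K)$.
\end{lemma}

\begin{proof}
The hypothesis implies that the $u_F$ span $\R^n$. Put $a_F=(n+1)y_F(\bb_K)$, and choose a basis greedily. That is, let $F_j$ minimize $a_F$ among those $F$ for which $u_F$ is outside the span $U_{j-1}$ of $u_{F_1},\dots,u_{F_{j-1}}$. Write $y_j=y_{F_j}$ and $a_j=a_{F_j}$, so that $a_1\le\dots\le a_n$. Let $\nu_j$ be the weight of $U_j\setminus U_{j-1}$. Then
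\begin{equation}\label{eq:greedy}
(n+1)\psi(\bb_K)=\sum_F\lambda_Fa_F\ge\sum_j\nu_ja_j\ge\sum_j\mu_ja_j\ge n\prod_j(\mu_ja_j)^{1/n}.
\end{equation}
The middle inequality is summation by parts. The map $(y_1,\dots,y_n)$ sends $K$ into the orthant and multiplies its volume by a positive integer. Lemma~\ref{lem:orthant} now gives both claims.
\end{proof}

We shall \emph{split $P$ along $U$} more than once. For a rational subspace $U$ of dimension $n=d-r$, choose lattice coordinates in which $U$ is spanned by the first $n$ coordinate functionals. Let $Q\subset\R^n$ be the projection of $P$, and let $P_q\subset\R^r$ be the fiber over $q\in Q$. By \eqref{eq:pyr},
\[
\psi=\sum_{u_F\in U}\lambda_Fy_F\qquad\text{and}\qquad g=1-\psi=\sum_{u_F\notin U}\lambda_Fy_F
\]
are nonnegative affine functions on $Q$.

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Split $P$ along a rational $U$ of dimension $n$ with $\sigma(U)=\sigma_n$. A subspace $U'\supseteq U$ of dimension $n+j$ has $\sigma(U')-\sigma(U)\le j\mu_d$, with equality for $j=r$. So Lemma~\ref{lem:greedy} applies to the fiber over an interior point $q$ and to the facets with $u_F\notin U$. It gives
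\begin{equation}\label{eq:fiber}
\Vol(P_q)\le\big(H\,g(q)\big)^r,\qquad\text{where }H=\frac{r+1}{r\mu_d}.
\end{equation}
For $n=0$ we are done. Otherwise, we claim that for $0<T\le1$
\begin{equation}\label{eq:base}
\int_Q(T-\psi)_+\le\frac{T^{n+1}}{(n+1)!\,\mu_1\cdots\mu_n}.
\end{equation}
We may assume that $K=Q\cap\{\psi\le T\}$ has interior points. The integral is $\vol(K)(T-x)$ with $x=\psi(\bb_K)$. Apply Lemma~\ref{lem:greedy} to $K$ and the facets with $u_F\in U$. The claim follows because $(\frac{n+1}nx)^n(T-x)\le T^{n+1}/(n+1)$, with equality only at $x=nT/(n+1)$.

If $r=1$, take $T=1$ in \eqref{eq:base}. If $r\ge2$, multiply \eqref{eq:base} by $r(r-1)(1-T)^{r-2}$ and integrate over $[0,1]$. Either way,
\[
\int_Qg^r\le\frac{r!}{d!\,\mu_1\cdots\mu_n}.
\]
Insert this and \eqref{eq:fiber} into $V=\frac{d!}{r!}\int_Q\Vol(P_q)\,dq$.
\end{proof}

To estimate products of slopes we use majorization, which Soundararajan~\cite{Sound} applied to Sylvester's sequence in the same way.

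\begin{lemma}\label{lem:major}
Let $\beta_1\ge\dots\ge\beta_n>0$ and $\xi_1,\dots,\xi_n>0$. Suppose that $\beta_1+\dots+\beta_j\le\xi_1+\dots+\xi_j$ for all $j$, with equality for $j=n$. Then $\prod\beta_j\ge\prod\xi_j$, with equality only for $\beta=\xi$.
\end{lemma}

\begin{proof}
Summation by parts gives $\sum\xi_j/\beta_j\le n$. Now compare the arithmetic and the geometric mean.
\end{proof}

\section{How much weight fits into a subspace?}\label{sec:subspace}

\begin{theorem}\label{thm:subspace}
If $\ell(P)\ge1$, then $\sigma_n\le1-1/m_n$ for all $n<d$.
\end{theorem}

The simplices $W_k$ attain all these bounds at once. For simplices, estimates of this kind follow from Minkowski's convex body theorem applied to a box, as in the work of Hensley~\cite{Hensley} and in Averkov's product--sum inequalities~\cite{Averkov,AKN}. We shall enclose a projection of $P$ in a simplex. This costs a factor $\Gamma$, which measures how far the barycenter of the projection is from one facet of the simplex. We win the factor back by replacing the box with a larger body. The next two lemmas estimate the volume of that body.

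\subsection{A polar body}
For a full-dimensional polytope $D\subset\R^n$ put
\[
Z(D)=\{\zeta\in\R^n:-1<\ip\zeta x<1\text{ for all }x\in D\}.
\]

\begin{lemma}\label{lem:polar}
If $0\in D$, then $\Vol(D)\vol(Z(D))\ge2^n$.
\end{lemma}

We claim no novelty for this lemma. It follows from the symmetric Mahler inequality, proved in the recent preprint~\cite{OAI}, together with the bound $\vol\conv(D\cup-D)\le2^n\vol(D)$ of Rogers and Shephard~\cite{RS}. To be independent of the preprint we give a direct proof, which adapts its method.

We need one standard fact from complex analysis. Let $f_1,\dots,f_N$ be holomorphic on a convex domain $\Omega\subseteq\C^n$ containing $0$, and let $\tau=\sum f_j\bar f_j$. Suppose that $\{\tau\le t\}$ is compact for $t<1$, that $\tau$ vanishes only at $0$, and that $\tau\asymp\|z\|^{2q}$ near $0$. Then
\begin{equation}\label{eq:lelong}
\sum_{I}\int_{\{\tau<1\}}\Big|\det\frac{\partial(f_j)_{j\in I}}{\partial z}\Big|^2\ge\frac{(\pi q)^n}{n!},
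\end{equation}
where $I$ runs over the $n$-element subsets of $\{1,\dots,N\}$. By the Cauchy--Binet formula, this is the monotonicity of generalized Lelong numbers for the weight $\frac12\log\tau$, whose Lelong number is $q^n$ by the comparison theorem \cite[Chapter~III, \S5 and Theorem~7.1]{Demailly}. In \eqref{eq:lelong} and in the next proof, bars denote absolute values.

\begin{proof}[Proof of Lemma~\ref{lem:polar}]
Write $D=\conv(0,v_1,\dots,v_N)$ and $Z=Z(D)$. By continuity we may assume that any $n$ of the $v_j$ are linearly independent and any $n+1$ are affinely independent. The map $w\mapsto\log(1+w)$ sends the unit disc biholomorphically onto the convex region
\[
\Lambda=\{x+\ii y:\ |y|<\pi/2,\ x<\log(2\cos y)\}.
\]
Let $\Omega$ be the set of $z\in\C^n$ with $\ip{v_j}z\in\Lambda$ for all $j$, the pairing being bilinear. For every positive integer $q$, the functions $f_j=(e^{\ip{v_j}z}-1)^q$ satisfy the hypotheses of \eqref{eq:lelong}.

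Let $z_I(w)$ be the solution of $\ip{v_j}z=\log(1+w_j)$, $j\in I$. In the $I$-th integral, substitute $z=z_I(w)$ and then $w_j=\rho_j^{1/(2q)}e^{\ii\vartheta_j}$. The integrand becomes $(q/2)^n\,d\rho\,d\vartheta$, and $\tau<1$ forces $\rho\in\Delta$. Thus
\[
\sum_I\operatorname{Prob}\big[z_I(w)\in\Omega\big]\ge1
\]
for $(\rho,\vartheta)$ uniform in $\Delta\times(-\pi,\pi)^n$. Let $q\to\infty$. The reverse Fatou lemma gives
\begin{equation}\label{eq:prob}
\sum_I\operatorname{Prob}\big[z_I(e^{\ii\vartheta})\in\overline\Omega\,\big]\ge1 .
\end{equation}

For $\eta\in\frac\pi2Z$, consider the following system of inequalities in $\xi\in\R^n$:
\[
\ip{v_j}\xi\le\log\big(2\cos\ip{v_j}\eta\big),\qquad j=1,\dots,N.
\]
Let $Y_I$ be the set of $\eta$ for which it has a solution with equality for all $j\in I$. We have $\log(1+e^{\ii\vartheta_j})=\log(2\cos(\vartheta_j/2))+\ii\vartheta_j/2$. So the substitution $\vartheta_j=2\ip{v_j}\eta$ shows that the $I$-th term of \eqref{eq:prob} is $\pi^{-n}\Vol(D_I)\vol(Y_I)$, where $D_I=\conv(0,v_j:j\in I)$.

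Any $n+1$ of the $v_j$ satisfy a relation $\sum c_jv_j=0$ with $\sum c_j\ne0$. The analytic function $\sum c_j\log(2\cos\ip{v_j}\eta)$ is nonzero at $\eta=0$, hence almost everywhere. So for almost all $\eta$, no $n+1$ of the inequalities can be tight together. Then the sets $I$ with $\eta\in Y_I$ label distinct vertices of the solution polyhedron. The simplices $D_I\subseteq D$ lie in the normal cones of these vertices, so they do not overlap. Integrating over $\eta$, we get from \eqref{eq:prob} that
\[
1\le\pi^{-n}\Vol(D)\vol\big(\tfrac\pi2Z\big).\qedhere
\]
\end{proof}

\subsection{Locating the barycenter}
On $\Delta\subset\R^n$ we write $x_0=1-|x|$.

\begin{lemma}\label{lem:bary}
Let $G\subseteq\Delta$ be a full-dimensional polytope, and put $\Gamma=(n+1)\,x_0(\bb_G)$. For $\kappa=0,1$ let
\[
D_\kappa=\conv\Big(\{0\}\cup\Big\{\frac{x}{1+\kappa x_0}:x\in G\Big\}\Big)\subseteq\Delta,\qquad\theta_\kappa=\Vol(D_\kappa).
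\]
\begin{itemize}
\item[(a)] We have $\Gamma\le1+\log(1/\theta_0)$.
\item[(b)] If $\theta_1\ge1/2$, then $\Gamma\le(1+1/\theta_1)/2$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the following consequence of polar coordinates. If $N$ is positive and homogeneous of degree one on a cone in $\R^k$, then $\int e^{-N}=\Vol\{N\le1\}$, and the barycenter of the density $e^{-N}$ is $k+1$ times that of $\{N\le1\}$.

Let $C\subseteq\R^{n+1}_{\ge0}$ be the cone spanned by the points $(x_0,x)$ with $x\in G$. On $C$ we regard $x_0$ as an independent coordinate. Let $C'\subseteq\R^n_{\ge0}$ be the cone spanned by $G$. Then
\[
C=\{(h(x)+s,\,x):\ x\in C',\ 0\le s\le\varphi(x)\},
\]
where $h\ge0$ is convex, $\varphi\ge0$ is concave or identically $+\infty$, and both are homogeneous. As $D_\kappa=\{x\in C':|x|+(1+\kappa)h(x)\le1\}$, we have
\[
\theta_\kappa=\int_{C'}e^{-|x|-(1+\kappa)h(x)}\,dx .
\]
Let $\E$ and $\operatorname{Prob}$ refer to the log-concave probability density $e^{-|x|-h}/\theta_0$ on $C'$. Put $w=1-e^{-\varphi}$, a concave function with values in $[0,1]$, and $\omega=\E w$.

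The density $e^{-x_0-|x|}$ on $C$ has mass $\theta_0\omega$. Denote the means for it by $\bar x_0$, $\bar x$, $\bar s$. Then $\bar x_0=\Gamma$ and $|\bar x|=n+1-\Gamma$, and
\[
\Gamma=\bar s+\frac{\E[hw]}{\omega}.
\]

Suppose that $R$ is log-concave on $[0,\infty)$, with $R(0)=1$ and $\int R=\omega$. Then $R(s)-e^{-s/\omega}$ has integral zero and is first nonnegative, then nonpositive. Hence $\int sR(s)\,ds\le\omega^2$. Marginals of log-concave functions are log-concave~\cite{Prekopa}, so this applies to $R(s)=e^{-s}\operatorname{Prob}[\varphi\ge s]$ and to $R(s)=\operatorname{Prob}[w\ge s]$. We obtain
\begin{equation}\label{eq:moments}
\bar s\le\omega\qquad\text{and}\qquad\E w^2\le2\omega^2 .
\end{equation}

(a) Apply Lemma~\ref{lem:orthant} in dimension $n+1$ to the convex body
\[
\{(s,x):\ x\in C',\ 0\le s\le\varphi(x),\ s+h(x)+|x|\le1\}.
\]
It gives $\theta_0\omega\le\bar s\,\bar x_1\cdots\bar x_n$. By \eqref{eq:moments},
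\[
\theta_0\le\Big(\frac{n+1-\Gamma}{n}\Big)^n\le e^{1-\Gamma}.
\]

(b) Put $A=(1/\theta_1-1)/2\le1/2$. We must show that $\Gamma\le1+A$. From $\E e^h\le1/\theta_0$, $\E e^{-h}=\theta_1/\theta_0$ and $\theta_1\le\theta_0$ we get
\[
\E h\le\E\sinh h\le A .
\]
If $\E h\le\omega$, then $\Gamma\le\omega+\E h/\omega\le1+\E h$, because $\omega\le1$, and we are done. If $\E h>\omega$, then \eqref{eq:moments} and the Cauchy--Schwarz inequality give
\[
\Gamma\le\E h+\sqrt{2\,\E h^2}\le\tfrac34+\E\big[h+\tfrac23h^2\big].
\]
Finally $h+\frac23h^2\le\frac32h+\frac14h^3\le\frac32\sinh h$, so $\Gamma\le\frac34+\frac32A\le1+A$.
\end{proof}

\subsection{Enter Minkowski}
Here is the arithmetic heart of the proof. The definition of depth applies verbatim to $Q$.

\begin{proposition}\label{prop:key}
Let $Q\subset\R^n_{\ge0}$ be a full-dimensional polytope with a point $p$ of depth at least one. Let $\beta\in\R^n_{\ge0}$ satisfy $\ip\beta y\le1$ on $Q$. Put
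\[
\alpha=1-|\beta|,\qquad\Gamma=(n+1)\big(1-\ip\beta{\bb_Q}\big).
\]
Then $m_n\alpha\ge\max(1,\Gamma)$.
\end{proposition}

\begin{proof}
Order the coordinates so that $\beta_1\ge\dots\ge\beta_n$. Testing the depth with $-e_j$ gives $p\ge\one$, and so $\alpha\ge1-\ip\beta p\ge0$. Testing with $e_j$ shows that $y_j$ reaches $2$ on $Q$, so $\beta_1\le1/2$. For $n\ge2$, likewise $y_1+y_2$ reaches $3$, so $\beta_2\le1/3$.

A nonnegative affine function on a convex body in $\R^n$ is at least $1/(n+1)$ times its maximum at the barycenter. Applying this to the $y_j$, we find
\begin{equation}\label{eq:crude}
\Gamma\le n+1-2|\beta|=n-1+2\alpha .
\end{equation}
This settles $n=1$. We proceed by induction. Let $n\ge2$ and $k=m_{n-1}$. Note that $m_n=k(k+1)$, that $k=2$ for $n=2$, and that $k\ge2n$ for $n\ge3$.

\smallskip
\emph{Step 1: the product of the $\beta_j$.}
If $\alpha\ge1/(2k)$, then $(m_n-2)\alpha\ge n-1$, and \eqref{eq:crude} finishes the proof. So assume $\alpha<1/(2k)$. The induction hypothesis, applied to coordinate projections of $Q$, gives
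\[
\beta_1+\dots+\beta_j\le1-1/m_j\qquad(j<n).
\]
In particular $\beta_n\ge1/k-\alpha>0$. Use Lemma~\ref{lem:major} with $\xi=(1/s_1,\dots,1/s_{n-1},1/k-\alpha)$ to get $\beta_1\cdots\beta_n\ge(1-k\alpha)/k^2$. For $c=\alpha/(\beta_1\cdots\beta_n)$ this means
\[
c<k\qquad\text{and}\qquad m_n\alpha\ge\chi:=\frac{c(k+1)}{k+c}.
\]
It remains to show that $c\ge1$, so that $\chi\ge1$, and that $\Gamma\le\chi$.

Let $G\subseteq\Delta$ be the image of $Q$ under $x_j=\beta_jy_j$. The two meanings of $\Gamma$ agree. Take $D_\kappa$ and $\theta_\kappa$ from Lemma~\ref{lem:bary}, and put $Z_\kappa=Z(D_\kappa)$. For $v=p$ or $v=\one$, consider the linear map
\[
z\longmapsto\zeta,\qquad\zeta_j=z_j/\beta_j-\ip zv .
\]
Its determinant is $(1-\ip\beta v)/(\beta_1\cdots\beta_n)$, which lies in $[0,c]$, and
\begin{equation}\label{eq:zeta}
\ip z{y-v}=\ip\zeta x-\ip zv\,x_0 .
\end{equation}
Suppose that an open symmetric convex neighborhood of the origin contains the image of no nonzero $z\in\Z^n$. By Minkowski's theorem its preimage has volume at most $2^n$. So the determinant is not zero, and the neighborhood has volume at most $2^nc$.

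\smallskip
\emph{Step 2: $c\ge1/\theta_0\ge1$.}
Take $v=p$. Suppose that a nonzero $z\in\Z^n$ has $\zeta\in Z_0$. Changing its sign if necessary, we have $\ip zp\ge0$. Then \eqref{eq:zeta} gives $\ip z{y-p}<1$ on $Q$, contrary to the depth of $p$. So $\vol(Z_0)\le2^nc$, and Lemma~\ref{lem:polar} gives the claim.

\smallskip
\emph{Step 3: if $c<1+3/n$, then $c\ge1/\theta_1$.}
Take $v=\one$. Let $e(\zeta)$ be the sum of the distances of the $\zeta_j$ from $[-1,1]$, and put $Z'=Z_1\cap\{e<3\}$. Suppose that a nonzero $z\in\Z^n$ has $\zeta\in Z'$.

If $z$ has entries $z_j\ge1$ and $z_l\le-1$, then $\zeta_j-\zeta_l\ge1/\beta_j+1/\beta_l\ge5$. This gives $e(\zeta)\ge3$, which is excluded. So we may assume $z\ge0$, and then $\ip z\one\ge1$. On $Q$ we get
\[
\ip z{y-p}\le\ip z{y-\one}\le\ip\zeta x-x_0<1,
\]
again a contradiction. Hence $\vol(Z')\le2^nc$.

If $Z'\ne Z_1$, the closure of $Z'$ contains the cube $[-1,1]^n$ and points $\pm\zeta$ with $e(\zeta)=3$. The pyramids with apex $\pm\zeta$ over the visible facets of the cube do not overlap, and their total volume is $2^n\cdot3/n$. This forces $c\ge1+3/n$. So $Z'=Z_1$, and Lemma~\ref{lem:polar} applies as before.

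\smallskip
\emph{Step 4: $\Gamma\le\chi$.}
Suppose first that $c<1+3/n$. Then $c<2$; for $n=2$ this comes from $c<k$. Step~3 and Lemma~\ref{lem:bary}(b) give $\Gamma\le(1+c)/2$. This is at most $\chi$, because $(c-1)(k-c)\ge0$.

Otherwise $1+3/n\le c<k$, and so $n\ge3$. On this interval $k+c\le k\sqrt c$. By concavity it suffices to check the two ends, where we use $\sqrt{1+3/n}\ge1+1/n$ and $k\ge2n\ge6$. Step~2 and Lemma~\ref{lem:bary}(a) now give
\[
\Gamma\le1+\log c\le1+\frac{c-1}{\sqrt c}\le1+\frac{k(c-1)}{k+c}=\chi.\qedhere
\]
\end{proof}

\subsection{Back to the facets}
\begin{proof}[Proof of Theorem~\ref{thm:subspace}]
Split $P$ along a rational subspace $U$ of dimension $n$, where $1\le n<d$ and $r=d-n$. We show first that
\begin{equation}\label{eq:g}
g(\bb_Q)\ge\frac1{n+1}.
\end{equation}
By the Brunn--Minkowski inequality, $\phi(x)=\vol(P_x)^{1/r}$ is concave on $Q$. Its $r$-th power is continuous and piecewise polynomial. For $q\in Q$, the number $\psi(q)\vol(P)$ is the total volume of the pyramids with an apex in $P_q$ over the facets with $u_F\in U$. With $\mathbf n$ the outer unit normal of $Q$, the divergence theorem and concavity give
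\begin{align*}
d\,\psi(q)\int_Q\phi^r&=\int_{\partial Q}\phi^r\,\ip{x-q}{\mathbf n}
=\int_Q\big(n\phi^r+r\phi^{r-1}\ip{\nabla\phi}{x-q}\big)\\
&\le d\int_Q\phi^r-r\,\phi(q)\int_Q\phi^{r-1}.
\end{align*}
Let $M_j$ be the mean of $\phi^j$ on $Q$. As $\phi(\bb_Q)\ge M_1$, we obtain
\[
g(\bb_Q)\ge\frac rd\cdot\frac{M_1M_{r-1}}{M_r}.
\]
Berwald's inequality~\cite{Berwald} for nonnegative concave functions says that $\big(\binom{n+j}nM_j\big)^{1/j}$ is nonincreasing in $j>0$. Therefore $\binom dnM_r\le(n+1)M_1\binom{d-1}nM_{r-1}$, and \eqref{eq:g} follows.

Next we find the enclosing simplex. Let $p\in Q$ be the projection of a point of depth at least one. Consider the families $\gamma_F\ge0$, indexed by the facets with $u_F\in U$, for which $\sum\gamma_Fu_F$ is the linear part of $\psi$. The $\lambda_F$ form one such family. Minimize the nonnegative linear function $\sum\gamma_F(y_F(p)-1)$ on this polyhedron. The minimum is attained at a vertex, and there the $u_F$ with $\gamma_F>0$ are linearly independent.

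Extend these vectors to a basis $u_1,\dots,u_n$ of $U$ consisting of lattice vectors, and give the new vectors the coefficient $\gamma_j=0$. Put $y_j=u_j-\min_Qu_j$. Then $g+\sum\gamma_jy_j$ is a constant $\gamma>0$, and
\begin{align*}
1-\sigma(U)&=g(p)+\sum_{u_F\in U}\lambda_F\big(y_F(p)-1\big)\\
&\ge g(p)+\sum_j\gamma_j\big(y_j(p)-1\big)=\gamma-\sum_j\gamma_j .
\end{align*}
The map $(y_1,\dots,y_n)$ sends $Q$ into the orthant. Nonzero integral functionals pull back to nonzero integral functionals, so the image of $p$ has depth at least one. With $\beta_j=\gamma_j/\gamma$ we have $1-\ip\beta y=g/\gamma\ge0$. Proposition~\ref{prop:key} and \eqref{eq:g} give
\[
1-\sigma(U)\ge\gamma\,(1-|\beta|)\ge\frac{(n+1)\,g(\bb_Q)}{m_n}\ge\frac1{m_n}.\qedhere
\]
\end{proof}

\section{Onions of every dimension}\label{sec:onion}
Recall that $m=m_{d-1}$. Put $C_2=9$, and $C_d=2m^2$ for $d\ge3$.

\begin{onion}
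Let $P$ be a polytope of dimension $d\ge2$ with rational facet normals, normalized volume $V$, lattice surface area $S$ and level $\ell$. Then for $0<t\le\ell$,
\[
m\,t\,S\le(m-1)\,V+C_d\,t^d .
\]
Equality holds if and only if $P/t$ is equivalent to
\begin{itemize}
\item $\Sigma(3,3)$, where $d=2$, or
\item $\Sigma(2,6,6)$, where $d=3$, or
\item $W_k$ for an integer $k\ge2$, where $d\ge3$.
\end{itemize}
In all these cases $t=\ell$.
\end{onion}

\subsection{Proof of the inequality}
After rescaling, $t=1\le\ell$. Put $\eps=1-S/V$, which is nonnegative by \eqref{eq:trivial}. The claim is
\[
V(1-m\eps)\le C_d ,
\]
so we may assume $\eps<1/m$. Take $n$ and $r$ from Theorem~\ref{thm:iso}, and let
\[
\xi=\Big(\frac1{s_1},\dots,\frac1{s_n},\ \frac{1-m_n\eps}{rm_n},\dots,\frac{1-m_n\eps}{rm_n}\Big)\in\R^d_{>0}.
\]
Both $\mu$ and $\xi$ have sum $1-\eps$. The sequence $1-1/m_j$ is concave and $\hat\sigma(n)=\sigma_n$, so Theorem~\ref{thm:subspace} gives $\hat\sigma(j)\le1-1/m_j$ for $j\le n$. Between $n$ and $d$, the partial sums of both vectors are affine in $j$. Hence Lemma~\ref{lem:major} gives $\prod\mu_j\ge\prod\xi_j$, and Theorem~\ref{thm:iso} turns into
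\[
V(1-m_n\eps)^r\le C(n,r):=(r+1)^r\,m_n^{\,r+1}.
\]
Now $m\ge2^{r-1}m_n\ge rm_n$. By Bernoulli's inequality,
\begin{equation}\label{eq:bernoulli}
(1-m_n\eps)^r\ge1-m\eps ,
\end{equation}
and this is strict if $r\ge2$ and $\eps>0$.

It remains to compare $C(n,r)$ with $C_d$. For $r=1$ we have $C(n,1)=2m^2$. The first values are these:
\[
\begin{array}{c|ccc|c}
&r=1&r=2&r=3&C_d\\\hline
d=2&8&9&&9\\
d=3&72&72&64&72
\end{array}
\]
For $d\ge4$ and $r\ge2$ we claim that $C(n,r)<C_d$. If $r=2$, then $m_n\ge6$, and $9m_n^3<2m_n^2(m_n+1)^2$. For larger $r$ we use induction with $n$ fixed. Let $r\ge2$ and $d=n+r\ge3$. Raising $r$ by one multiplies $C(n,r)$ by
\[
(r+2)\Big(1+\frac1{r+1}\Big)^rm_n<3(r+2)m_n\le6rm_n\le6m,
\]
while it multiplies $C_d$ by $(m+1)^2>6m$.\qed

\subsection{The case of equality}
We saw in Section~\ref{sec:examples} that the listed simplices have level one and give equality. Conversely, suppose that equality holds, with $t=1$. Then $\eps<1/m$, and every estimate above is tight. In particular $\mu=\xi$. By \eqref{eq:bernoulli} and the comparison of constants, either
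\[
r=1\text{ and }d\ge3,\qquad\text{or}\qquad r=2,\ d\le3\text{ and }\eps=0 .
\]
In the proof of Theorem~\ref{thm:iso}, \eqref{eq:fiber} is an equality for almost all $q$. If $n\ge1$, then \eqref{eq:base} is an equality for $T=1$, and for all $T$ if $r=2$.

\smallskip
\emph{The base.} Let $n\ge1$. Equality in \eqref{eq:base} for $T=1$ means that $\psi(\bb_Q)=n/(n+1)$ and that Lemma~\ref{lem:greedy} is tight for $Q$. So $Q=\Sigma(s_1,\dots,s_n)$ in lattice coordinates $y_1,\dots,y_n$. We claim that we can arrange
\begin{equation}\label{eq:psi}
\psi=y_1/s_1+\dots+y_n/s_n .
\end{equation}
If $n=1$, then $r=2$, and equality in \eqref{eq:base} for small $T$ forces $\min_Q\psi=0$. As $Q=[0,2]$ and $\psi(1)=1/2$, we get \eqref{eq:psi}, possibly after a reflection.

Let $n\ge2$. The facets with $u_F\in U$ project to facets of $Q$. The slanted facet of $Q$ would have $a_F=m_n>s_n=a_n$, making the first inequality in \eqref{eq:greedy} strict. So only the coordinate facets occur. The $a_j=s_j$ increase strictly, so equality in the second inequality of \eqref{eq:greedy} gives these facets the weights $\mu_j=1/s_j$. This is \eqref{eq:psi}.

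\smallskip
\emph{The fibers.} By Lemma~\ref{lem:greedy}, for almost every $q$ there are facet functions $y_{n+1},\dots,y_d$ that are lattice coordinates on the fiber, and in which $P_q=Hg(q)\Delta$. There are finitely many choices, so one choice works for a set of $q$ of positive measure. (If $n=0$, there is only one fiber.) In the lattice coordinates $y_1,\dots,y_d$, the polytope $P$ and the simplex
\[
\Sigma=\Sigma(s_1,\dots,s_n,H,\dots,H)
\]
have the same fibers over this set. Thus the slanted facet of $\Sigma$ meets $\partial P$ in a set of positive $(d-1)$-dimensional measure, and so its hyperplane supports $P$. It follows that $P\subseteq\Sigma$. Since $V=m_nH^r=\Vol(\Sigma)$, we have $P=\Sigma$.

If $r=2$, then $H=3$ for $d=2$, and $H=6$ for $d=3$. If $r=1$, then $\mu_d=2/H$. The facet $y_d=0$ has weight $1/H$, so the slanted facet has weight $1/H$ too. By \eqref{eq:pyr}, its function $y_F$ is $H(1-\psi)-y_d$. This has integral linear part, so $H$ is a multiple of each of $s_1,\dots,s_{d-1}$. Hence $H=km$ with $k\in\Z$. Finally, $0\le\eps=1/m-2/H$ gives $k\ge2$.\qed

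\section{Conclusion}

\subsection{What we have shown}
Let $d\ge2$ and $B\ge0$. The inequality $\ell S\le AV+B\ell^d$ holds for all $d$-dimensional lattice polytopes if and only if
\[
A\ge1-1/m\qquad\text{and}\qquad B\ge(1-A)\,C_d .
\]
For necessity, test it on $W_k$ with $k\to\infty$, and on $W_2$ or $\Sigma(3,3)$. For sufficiency, use \eqref{eq:trivial} if $A\ge1$, and a convex combination of \eqref{eq:trivial} and the theorem otherwise. Here are some special cases.
\begin{itemize}
\item For $d=2$ we recover \eqref{eq:HS}, with its case of equality.
\item A lattice polytope with an interior lattice point satisfies
\[
mS\le(m-1)V+C_d .
\]
This is Scott's $b\le a+9/2$, now sharp in every dimension.
\item Let a three-dimensional lattice polytope have $b$ boundary and $i\ge1$ interior lattice points. The formulas of Pick and Euler give $S=2b-4$, so
\[
12\,b\le5V+96 .
\]
Combined with the bound $V\le36(i+1)$ of \cite{Kas,BK} and the preprint~\cite{LTTZ}, this yields $b\le15i+23$. That is the spatial version of $b\le2i+7$, and $W_{i+1}$ attains it.
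\item Let $P$ be dual to a lattice polytope whose only interior lattice point is the origin. Then the origin has depth at least one in $P$, and $S=V$. So $V\le C_d$, which is the theorem of~\cite{Kas,BKN}.
\end{itemize}

\subsection{What remains}
We have found the linear upper bounds for $S$, but not the exact set of triples $(V,S,\ell)$ that lattice polytopes realize.

There is also the question that prompted~\cite{HS2}, one dimension up or more. Does an inequality of the shape \eqref{eq:toric}, with constants depending only on $d$, hold on all smooth projective rational varieties? Theorem~\ref{thm:iso} suggests looking at the Harder--Narasimhan filtration of the tangent bundle. Our proofs use the lattice throughout and do not answer this.

\end{document}
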